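\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\Ide}{\mathsf{I}}
\newcommand{\GAB}{\G_{\Asf,\Bsf}}
\newcommand{\OAB}{\mathcal{O}_{\Asf,\Bsf}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[The homology of the Katsura-Exel-Pardo groupoid]{A short computation of the homology of the Katsura-Exel-Pardo groupoid}
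\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ortega's formulas for the homology of the Katsura-Exel-Pardo groupoid. We write down a projective resolution of length two of the trivial module, and read off all the homology groups from it at once.
\end{abstract}

\maketitle

\section*{Introduction}

Katsura \cite{Kat} attached a $C^*$-algebra $\OAB$ to a pair of row-finite integer matrices $\Asf$ and $\Bsf$, where $\Asf$ is non-negative with no zero rows and $\Bsf$ vanishes wherever $\Asf$ does. He proved \cite[Proposition 2.6]{Kat} that
\begin{equation}\label{Ktheory}
\begin{aligned}
K_0(\OAB)&\cong \coker(\Ide-\Asf)\oplus\ker(\Ide-\Bsf)\,,\\
K_1(\OAB)&\cong \coker(\Ide-\Bsf)\oplus\ker(\Ide-\Asf)\,.
\end{aligned}
\end{equation}
Here and below $\ZZ^N$ is the group of finitely supported row vectors, and matrices act on it from the right. Exel and Pardo \cite[Section 18]{EP} then used a self-similar action of $\ZZ$ to build an amenable étale groupoid $\GAB$ with $C^*(\GAB)\cong\OAB$. The extension to infinite matrices is in \cite{EPS}.

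Matui's (HK) conjecture \cite{Mat16} predicts that the $K$-groups of suitable groupoid $C^*$-algebras are the sums of the even and of the odd homology groups of the groupoid. It is false in general \cite{Sca}, but Ortega \cite{Ort} confirmed it for $\GAB$ by proving the following result.

\begin{theorem*}
Let $\Asf$ and $\Bsf$ be row-finite integer matrices of size $N\in\NN\cup\{\infty\}$. Assume that $\Asf$ is non-negative and that $\Asf$ and $\Bsf$ have their zero entries in the same positions. Then
$$H_n(\GAB)\cong\begin{cases}
\coker(\Ide-\Asf) & \text{if } n=0\,,\\
\ker(\Ide-\Asf)\oplus\coker(\Ide-\Bsf) & \text{if } n=1\,,\\
\ker(\Ide-\Bsf) & \text{if } n=2\,,\\
0 & \text{if } n\geq 3\,.
\end{cases}$$
In particular, the isomorphisms of the (HK) conjecture hold for $\GAB$.
\end{theorem*}

Ortega's proof applies a long exact sequence for skew products twice. It also uses Kakutani equivalence, the homology of $AF$ groupoids, inductive limits, and computations with cycles to identify the dual action; see also \cite{NO}. Miller and Steinberg \cite{MS} later derived the formulas from a long exact sequence valid for all self-similar groupoid actions. Their route goes through the groupoid of the Toeplitz algebra. It relies on Morita invariance, on the maps induced by étale correspondences, and on Miller's computation of the homology of the universal groupoid of an inverse semigroup \cite{Mil}. Li and Miller \cite{LM} have developed a general framework of this kind. A third route, by Arnone, Cortiñas and Mukherjee \cite{ACM}, goes through the Hochschild homology of the Steinberg algebra.

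The proof given here needs none of these tools, and involves no groupoid other than $\GAB$. Katsura's relations provide three operators $U,S,T$ with $(1-U)S=T(1-U)$, and hence a chain complex of length two. The homology of such a complex does not change when we discard a quotient on which $S$ and $T$ are locally nilpotent. We use this observation twice. The first time it shows that the complex is a projective resolution of the trivial module. The second time it reduces the homology computation to $\ZZ^N$, where $U=\Ide$, $S=\Asf$ and $T=\Bsf$. Apart from the construction of $\GAB$, the computation assumes only the long exact homology sequence and the homotopy uniqueness of projective resolutions. As in \cite{Ort}, the last assertion of the theorem follows by comparison with \eqref{Ktheory}.

The closest earlier work in method is that of Steinberg \cite{Ste}. He computes the homology of semi-saturated partial actions of free groups, and so of graph groupoids, from an explicit resolution of length one. Our resolution is a two-dimensional counterpart of his, with a different proof of exactness. Several ingredients are also borrowed. The description of groupoid homology by resolutions is from \cite{BDGW,Li,Mil}. The sums that define $S$ and $T$ are modelled on the Fox derivatives \cite{Fox} of a Baumslag-Solitar relation. The subring $\Lambda$ below is the ring of a Zappa-Szép product category, of the type whose homology is studied in \cite{MuS}, and it plays the role of the path algebra inside a Leavitt path algebra \cite{AB}. The nilpotence argument is a variant of a familiar step in the $K$-theory of graph algebras \cite[Lemma 7.15]{Rae}.

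Section 1 recalls groupoid homology and proves two general lemmas. Section 2 describes $\GAB$, constructs the resolution and proves the theorem. Section 3, which is not needed for the result of \cite{Ort}, shows that the same argument allows zero rows and non-Hausdorff groupoids.

\section{Preliminaries on groupoid homology.}

Let $\G$ be a second countable Hausdorff étale groupoid whose unit space $X=\G^{(0)}$ is locally compact and totally disconnected. A local homeomorphism $\pi$ induces a map $\pi_*$ on compactly supported continuous integer-valued functions, by summation over the fibres. Let $\G^{(n)}$ be the space of composable $n$-tuples. For $n\geq 2$ the face map $d_i:\G^{(n)}\to\G^{(n-1)}$ deletes the first entry if $i=0$, multiplies the entries $i$ and $i+1$ if $0<i<n$, and deletes the last entry if $i=n$. For $n=1$ we take $d_0=s$ and $d_1=r$. The groups $H_n(\G)$ are the homology groups of the complex $C_c(\G^{(\bullet)},\ZZ)$ with differentials $\delta_n=\sum_{i=0}^n(-1)^id_{i*}$ \cite{Mat12}. The isomorphisms of the (HK) conjecture are
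$$K_i(C^*_r(\G))\cong\bigoplus_{n\geq 0}H_{2n+i}(\G)\qquad (i=0,1)\,.$$

Put
$$R:=C_c(\G,\ZZ)\qquad\text{and}\qquad M:=C_c(X,\ZZ)\subseteq R\,.$$
The group $R$ is spanned by the indicator functions of compact open bisections, and it is a ring under convolution, with $\Ind_Y\Ind_{Y'}=\Ind_{YY'}$ for such bisections. We make $M$ a left $R$-module by $f\cdot h=r_*(fh)$ and a right $R$-module by $h\cdot f=s_*(hf)$. These are the \emph{trivial modules}. The surjections $r_*:R\to M$ and $s_*:R\to M$ are left and right $R$-linear, respectively. All modules are assumed non-degenerate. If $p\in R$ is idempotent, then $Rp$ is projective and $M\otimes_RRp\cong M\cdot p$.

The first lemma is known \cite[Theorem 2.10]{BDGW}, and we include the usual proof.

\begin{lemma}\label{tor}
If $P_\bullet\to M$ is a projective resolution of left $R$-modules, then $H_*(\G)\cong H_*(M\otimes_RP_\bullet)$.
\end{lemma}

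\begin{proof}
Any two projective resolutions are homotopy equivalent, so it suffices to treat one. Let $F_n=C_c(\G^{(n+1)},\ZZ)$ for $n\geq 0$, with $R$ acting by convolution in the first entry, and let $F_{-1}=M$. The maps $\partial=\sum_{i=1}^{n+1}(-1)^{i-1}d_{i*}:F_n\to F_{n-1}$ are $R$-linear and make $F_\bullet$ a complex. The map $\iota(g_1,\ldots,g_n)=(r(g_1),g_1,\ldots,g_n)$, read as the inclusion $X\to\G$ when $n=0$, satisfies $d_1\iota=\mathrm{id}$ and $d_{i+1}\iota=\iota d_i$ for $i\geq 1$. Hence $\partial\iota_*+\iota_*\partial=\mathrm{id}$, and the complex is exact.

For $n\geq 0$, partition $\G^{(n)}$ into compact open sets $Y$ on which the local homeomorphism $\pi(g_1,\ldots,g_n)=r(g_1)$ is injective ($\pi=\mathrm{id}$ when $n=0$). The first entry identifies $d_0^{-1}(Y)\subseteq\G^{(n+1)}$ with $s^{-1}(\pi(Y))$. So $F_n\cong\bigoplus_YR\Ind_{\pi(Y)}$ is projective, and
$$M\otimes_RF_n\cong\bigoplus_YC(\pi(Y),\ZZ)\cong C_c(\G^{(n)},\ZZ)\,,\qquad h\otimes\xi\mapsto d_{0*}(h\xi)\,.$$
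Since $d_0d_{i+1}=d_id_0$, this isomorphism carries $1\otimes\partial$ to $\delta_n$.
\end{proof}

Now let $V$ be an abelian group with three endomorphisms $U,S,T$, written on the right, such that
\begin{equation}\label{relation}
(1-U)S=T(1-U)\,.
\end{equation}
We denote by $D(V)$ the sequence
$$0\longrightarrow V\xrightarrow{\ \partial_2\ }V\oplus V\xrightarrow{\ \partial_1\ }V\longrightarrow 0\,,$$
placed in degrees $2,1,0$, where
$$\partial_2(c)=\bigl(c(1-U),\,-c(1-T)\bigr)\,,\qquad \partial_1(a,b)=a(1-S)+b(1-U)\,.$$
Equation \eqref{relation} says that $D(V)$ is a complex. An endomorphism is \emph{locally nilpotent} if each element is killed by one of its powers.

\begin{lemma}\label{reduction}
Let $W\subseteq V$ be a subgroup invariant under $U$, $S$ and $T$. If $S$ and $T$ are locally nilpotent on $V/W$, then the inclusion $D(W)\to D(V)$ induces an isomorphism in homology.
\end{lemma}

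\begin{proof}
By the long exact homology sequence it suffices to show that $D(V/W)$ is exact. On $V/W$ the maps $1-S$ and $1-T$ are invertible, with inverses $\sum_{n\geq0}S^n$ and $\sum_{n\geq0}T^n$. So $\partial_1$ is surjective and $\partial_2$ is injective. As $1-T$ is surjective, every $1$-cycle is homologous to one of the form $(a,0)$, and then $a(1-S)=0$ forces $a=0$.
\end{proof}

\section{The Katsura-Exel-Pardo groupoid.}

Fix $\Asf$ and $\Bsf$ as in the theorem. In this section we keep the standing assumption of \cite{Ort} that $\Asf$ has no zero rows; Remark \ref{zerorows} removes it.

Let $E$ be the graph with vertices $1,\ldots,N$ and edges $e_{i,j,n}$, $0\leq n<\Asf_{i,j}$, with source $i$ and range $j$. Write $E^*$ for the set of finite paths, vertices included, and $X$ for the space of infinite paths. For $\alpha\in E^*$, the infinite paths that begin with $\alpha$ form a non-empty compact open set $Z(\alpha)$, and these sets are a basis for $X$. For $m\in\ZZ$, division with remainder defines
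$$\kappa_m(e_{i,j,n})=e_{i,j,l}\,,\quad\varphi(m,e_{i,j,n})=k\,,\quad\text{where }\ m\Bsf_{i,j}+n=k\Asf_{i,j}+l\,,\ \ 0\leq l<\Asf_{i,j}\,.$$
We set $\kappa_m(i)=i$ and $\varphi(m,i)=m$ for a vertex $i$, and extend to paths by
$$\kappa_m(e\gamma)=\kappa_m(e)\kappa_{\varphi(m,e)}(\gamma)\,,\qquad\varphi(m,e\gamma)=\varphi(\varphi(m,e),\gamma)\,.$$
The first formula also defines an action $\kappa$ of $\ZZ$ on $X$.

Consider the quadruples $(\alpha,m,\beta;x)$ with $\alpha,\beta\in E^*$, $r(\alpha)=r(\beta)$, $m\in\ZZ$ and $x\in Z(\beta)$. The \emph{refinements} of such a quadruple are
$$(\alpha\kappa_m(\gamma),\varphi(m,\gamma),\beta\gamma;x)\,,\qquad\text{for }\gamma\in E^*\text{ with }x\in Z(\beta\gamma)\,.$$
The groupoid $\G=\GAB$ consists of the classes $[\alpha,m,\beta;x]$, where two quadruples are identified if they have a common refinement. Its unit space is $X$. The arrow $[\alpha,m,\beta;\beta y]$ has source $\beta y$ and range $\alpha\kappa_m(y)$, and
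$$[\alpha,m,\beta;\beta\kappa_k(y)]\,[\beta,k,\gamma;\gamma y]=[\alpha,m+k,\gamma;\gamma y]\,.$$
The compact open bisections $Z(\alpha,m,\beta)=\{[\alpha,m,\beta;x]:x\in Z(\beta)\}$ are a basis for the topology. For each $n\geq 0$, refinement gives
\begin{equation}\label{refine}
Z(\alpha,m,\beta)=\bigsqcup_{|\gamma|=n,\ s(\gamma)=r(\beta)}Z(\alpha\kappa_m(\gamma),\varphi(m,\gamma),\beta\gamma)\,.
\end{equation}

The next lemma is the pseudo freeness of \cite{EP}. It is the only place where we use that $\Bsf_{i,j}\neq0$ whenever $\Asf_{i,j}\neq0$.

\begin{lemma}\label{disjoint}
For fixed $\beta$, the sets $Z(\alpha,m,\beta)$ are pairwise disjoint. In particular $\G$ is Hausdorff.
\end{lemma}

\begin{proof}
If $[\alpha,m,\beta;x]=[\alpha',m',\beta;x]$, then $\alpha\kappa_m(\gamma)=\alpha'\kappa_{m'}(\gamma)$ and $\varphi(m,\gamma)=\varphi(m',\gamma)$ for some $\gamma$. So $\alpha=\alpha'$, and it suffices to see that the pair $(\kappa_m(\gamma),\varphi(m,\gamma))$ determines $m$. This is clear if $\gamma$ is a vertex. If $\gamma=e\gamma'$ with $e=e_{i,j,n}$, the pair determines $\kappa_m(e)$ and, by induction, $\varphi(m,e)$. These determine $m\Bsf_{i,j}+n$, and hence $m$. Finally, two distinct arrows with the same source can be written with the same $\beta$, so they have disjoint neighbourhoods.
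\end{proof}

Let $R$ and $M$ be as in Section 1, and write
$$\br{\alpha,m,\beta}:=\Ind_{Z(\alpha,m,\beta)}\,,\qquad\br{\alpha,m}:=\br{\alpha,m,r(\alpha)}\,.$$
The functions $\br{\alpha,m,\beta}$ span $R$. Indeed, a compact open bisection is a finite union of basic sets. By \eqref{refine} we may take all the paths $\beta$ to have the same length, and then any two of these sets are equal or disjoint, because $s$ is injective on the bisection.

The product of $\G$ gives, for $|\beta|=|\gamma|$,
\begin{equation}\label{cancel}
\br{\alpha,m,\beta}\br{\gamma,k}=\begin{cases}\br{\alpha,m+k}&\text{if }\beta=\gamma\,,\\0&\text{otherwise.}\end{cases}
\end{equation}
Combining this with \eqref{refine} we get
\begin{equation}\label{product}
\br{\alpha,m}\br{\gamma,k}=\begin{cases}\br{\alpha\kappa_m(\gamma),\varphi(m,\gamma)+k}&\text{if }r(\alpha)=s(\gamma)\,,\\0&\text{otherwise.}\end{cases}
\end{equation}
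So the functions $\br{\alpha,m}$ span a subring $\Lambda\subseteq R$. By Lemma \ref{disjoint} they have disjoint non-empty supports, and so they are a $\ZZ$-basis of $\Lambda$.

The ring $\Lambda$ contains Katsura's generators \cite[Definition 2.2]{Kat}, namely $\pp_i=\br{i,0}$, $\uu_i=\br{i,1}$ and, when $\Asf_{i,j}\neq0$,
$$\sss_{i,j,n}=\br{e_{i,j,l},k}\qquad\text{for }n=k\Asf_{i,j}+l\in\ZZ\,,\quad0\leq l<\Asf_{i,j}\,.$$
By \eqref{product} they satisfy his relations
\begin{equation}\label{katsura}
\sss_{i,j,n}\uu_j=\sss_{i,j,n+\Asf_{i,j}}\qquad\text{and}\qquad\uu_i\sss_{i,j,n}=\sss_{i,j,n+\Bsf_{i,j}}\,.
\end{equation}
For integers $b,c$ let $\sigma_{i,j}(b,c)=\sum_{b\leq n<c}\sss_{i,j,n}$ if $b\leq c$, and $\sigma_{i,j}(b,c)=-\sigma_{i,j}(c,b)$ if $b>c$. Then $\sigma_{i,j}(b,c)+\sigma_{i,j}(c,d)=\sigma_{i,j}(b,d)$ for all $b,c,d\in\ZZ$.

Every right $\Lambda$-module $V$, for instance $\Lambda$, $R$ or $M$, is the direct sum of the groups $V\pp_i$. We define endomorphisms $U,S,T$ of $V$ by setting, for $a\in V\pp_i$,
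$$aU=a\uu_i\,,\qquad aS=a\sum_j\sigma_{i,j}(0,\Asf_{i,j})\,,\qquad aT=a\sum_j\sigma_{i,j}(0,\Bsf_{i,j})\,.$$
The sums run over the finitely many $j$ with $\Asf_{i,j}\neq0$. These operators commute with homomorphisms of right $\Lambda$-modules.

\begin{lemma}\label{operators}
\begin{enumerate}
\item The operators $U,S,T$ satisfy \eqref{relation}.
\item The operators $S$ and $T$ are locally nilpotent on $R/\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut the sum $\sigma_{i,j}(0,\Asf_{i,j}+\Bsf_{i,j})$ once at $\Asf_{i,j}$ and once at $\Bsf_{i,j}$. By \eqref{katsura} this gives
$$\sigma_{i,j}(0,\Asf_{i,j})+\sigma_{i,j}(0,\Bsf_{i,j})\uu_j=\sigma_{i,j}(0,\Bsf_{i,j})+\uu_i\sigma_{i,j}(0,\Asf_{i,j})\,.$$
Summing over $j$ we get $S+TU=T+US$, which is \eqref{relation}.

(2) Let $a=\br{\alpha,m,\beta}$ and $n=|\beta|$. By \eqref{product}, both $aS^n$ and $aT^n$ are integer combinations of products $a\br{\gamma,k}$ with $|\gamma|=n$. These lie in $\Lambda$ by \eqref{cancel}.
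\end{proof}

\begin{proposition}\label{resolution}
The sequence
$$0\longrightarrow R\xrightarrow{\ \partial_2\ }R\oplus R\xrightarrow{\ \partial_1\ }R\xrightarrow{\ r_*\ }M\longrightarrow0\,,$$
that is, $D(R)\to M$, is a projective resolution of the left $R$-module $M$.
\end{proposition}

\begin{proof}
The module $R=\bigoplus_iR\pp_i$ is projective, and all the maps are left $R$-linear. We have $r_*\partial_1=0$, because $r_*$ sends each of $\pp_i$, $\pp_iU=\br{i,1}$ and $\pp_iS=\sum_{s(e)=i}\br{e,0}$ to $\Ind_{Z(i)}$. By Lemmas \ref{reduction} and \ref{operators}, it is now enough to prove that the augmented complex $D(\Lambda)\to M$ is exact.

Let $\ZZ E^*$ be the free abelian group on $E^*$. The operator $U$ shifts the basis of $\Lambda$ by $\br{\alpha,m}U=\br{\alpha,m+1}$, so the sequence
\begin{equation}\label{first}
0\longrightarrow\Lambda\xrightarrow{\ 1-U\ }\Lambda\xrightarrow{\ q\ }\ZZ E^*\longrightarrow0\,,\qquad q\br{\alpha,m}=\alpha\,,
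\end{equation}
is exact. By \eqref{relation}, $S$ preserves $\Lambda(1-U)$, and so it induces an operator $\bar S$ on $\ZZ E^*$. Evaluating on $\br{\alpha,0}$ gives $\alpha\bar S=\sum_{s(e)=r(\alpha)}\alpha e$. The sequence
\begin{equation}\label{second}
0\longrightarrow\ZZ E^*\xrightarrow{\ 1-\bar S\ }\ZZ E^*\xrightarrow{\ \varepsilon\ }M\longrightarrow0\,,\qquad\varepsilon(\alpha)=\Ind_{Z(\alpha)}\,,
\end{equation}
is exact as well. Indeed, $1-\bar S$ is injective because it leaves the terms of least length unchanged. The map $\varepsilon$ is surjective and kills the image of $1-\bar S$. Modulo this image, every element is a combination of paths of a single length, and $\varepsilon$ is injective on the span of these paths because their sets $Z(\alpha)$ are disjoint and non-empty.

On $\Lambda$ we have $r_*=\varepsilon q$. So $r_*:\Lambda\to M$ is surjective, with kernel $\Lambda(1-S)+\Lambda(1-U)=\operatorname{im}\partial_1$. Next suppose that $\partial_1(a,b)=0$. Then $q(a)(1-\bar S)=0$, so $q(a)=0$ by \eqref{second}, and $a=c(1-U)$ for some $c$ by \eqref{first}. After subtracting $\partial_2(c)$ we may assume that $a=0$. Then $b(1-U)=0$, and so $b=0$. Finally, $\partial_2$ is injective because $1-U$ is.
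\end{proof}

\begin{theorem}\label{main}
The groupoid $\GAB$ has the same homology as the complex
$$0\longrightarrow\ZZ^N\xrightarrow{\ c\,\mapsto\,(0,\,-c(\Ide-\Bsf))\ }\ZZ^N\oplus\ZZ^N\xrightarrow{\ (a,b)\,\mapsto\,a(\Ide-\Asf)\ }\ZZ^N\longrightarrow0\,.$$
Thus
\begin{align*}
H_0(\GAB)&\cong\coker(\Ide-\Asf)\,,&H_1(\GAB)&\cong\ker(\Ide-\Asf)\oplus\coker(\Ide-\Bsf)\,,\\
H_2(\GAB)&\cong\ker(\Ide-\Bsf)\,,&H_n(\GAB)&=0\quad\text{for }n\geq3\,,
\end{align*}
and the isomorphisms of the (HK) conjecture hold for $\GAB$.
\end{theorem}

\begin{proof}
By Lemma \ref{tor} and Proposition \ref{resolution}, $H_*(\GAB)$ is the homology of $M\otimes_RD(R)\cong D(M)$. The map $s_*:R\to M$ is a surjection of right modules, so $L:=s_*(\Lambda)$ is a $\Lambda$-submodule of $M$ and $M/L$ is a quotient of $R/\Lambda$. By Lemmas \ref{reduction} and \ref{operators} we may therefore replace $D(M)$ by $D(L)$.

Since $s_*\br{\alpha,m}=\Ind_{Z(r(\alpha))}$, the group $L$ is $\ZZ^N$, with basis the functions $\Ind_{Z(i)}$. Moreover,
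$$\Ind_{Z(i)}\cdot\uu_i=\Ind_{Z(i)}\qquad\text{and}\qquad\Ind_{Z(i)}\cdot\sss_{i,j,n}=\Ind_{Z(j)}\,,$$
so that $\Ind_{Z(i)}\cdot\sigma_{i,j}(0,b)=b\Ind_{Z(j)}$ for every $b\in\ZZ$. As $\Bsf_{i,j}=0$ whenever $\Asf_{i,j}=0$, the operators $U,S,T$ act on $L$ as the matrices $\Ide,\Asf,\Bsf$. Hence $D(L)$ is the complex in the statement, and the four formulas follow.

Finally, $\GAB$ is amenable and $C^*_r(\GAB)=C^*(\GAB)\cong\OAB$ by \cite[Section 18]{EP} and \cite{EPS}. So \eqref{Ktheory} says that $K_0(C^*_r(\GAB))\cong H_0(\GAB)\oplus H_2(\GAB)$ and $K_1(C^*_r(\GAB))\cong H_1(\GAB)$.
\end{proof}

\section{Final remarks}

We close by removing two hypotheses. In both cases the reason is again local nilpotence.

\begin{remark}\label{zerorows}
Suppose that $\Asf$ is allowed to have zero rows, the unit space still being the space of infinite paths. Let $\Delta$ be the set of vertices $i$ with $Z(i)=\emptyset$. An edge that starts in $\Delta$ ends in $\Delta$, and by König's lemma the paths that start at a given $i\in\Delta$ have bounded length. So $\Asf$ and $\Bsf$ preserve the subgroup of $\ZZ^N$ spanned by $\Delta$ and are locally nilpotent on it. Hence $\Ide-\Asf$ and $\Ide-\Bsf$ are bijective on this subgroup, and deleting the rows and columns in $\Delta$ changes neither their kernels nor their cokernels. The deletion does not change the groupoid either, and it leaves no zero rows. So the theorem of the introduction holds in this case too.
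\end{remark}

If $\Bsf_{i,j}=0$ for some pair with $\Asf_{i,j}\neq0$, then $\GAB$ need not be Hausdorff. In that case $C_c(\,\cdot\,,\ZZ)$ is read as the span of the indicator functions of compact open Hausdorff subsets. One still has $H_*(\G)\cong\Tor^R_*(M,M)$ \cite{Li,Mil}, so the conclusion of Lemma \ref{tor} remains true. This gives a direct proof of the following extension, which is also covered by the methods of \cite{MS}.

\begin{proposition}
Let $\Asf$ and $\Bsf$ be row-finite integer matrices such that $\Asf$ is non-negative with no zero rows, and $\Bsf_{i,j}=0$ whenever $\Asf_{i,j}=0$. Then the homology of $\GAB$ is as in Theorem \ref{main}.
\end{proposition}

\begin{proof}
The only step left to replace is the exactness of $D(\Lambda)\to M$, which used the linear independence of the functions $\br{\alpha,m}$. Let $\tilde\Lambda$ be the ring with $\ZZ$-basis the symbols $(\alpha,m)$ and with the product \eqref{product}. This is the product of the elements $(\alpha,m,r(\alpha))$ in the inverse semigroup of \cite{EP}. The proofs of Lemma \ref{operators}(1) and Proposition \ref{resolution} apply to $\tilde\Lambda$ and show that $D(\tilde\Lambda)\to M$ is exact. Let $J$ be the kernel of the surjection $\tilde\Lambda\to\Lambda$. It suffices to show that $D(J)$ is exact, and so, by Lemma \ref{reduction} with $W=0$, that $S$ and $T$ are locally nilpotent on $J$.

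Take $a=\sum_lc_l(\alpha_l,m_l)\in J$, where we may assume that every $\alpha_l$ ends at the same vertex $i$. For $x\in Z(i)$, the formal sum $\sum_lc_l[\alpha_l,m_l,i;x]$ is zero. Two of these arrows are equal exactly when the corresponding products $(\alpha_l,m_l)(\gamma,0)$ are equal for all sufficiently long prefixes $\gamma$ of $x$. Thus $a(\gamma,0)=0$ for some prefix $\gamma$ of $x$, and then $a(\gamma\gamma',k)=0$ for all $\gamma'$ and $k$. Since $Z(i)$ is compact and every finite path extends to an infinite one, there is an $n$ such that $a(\gamma,k)=0$ whenever $|\gamma|=n$. Therefore $aS^n=aT^n=0$.
\end{proof}

\end{document}
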